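\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Exact spreading speeds of nonlocal KPP equations]
{Exact spreading speeds of nonlocal KPP equations in general heterogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For KPP equations with nonlocal dispersal in a general heterogeneous medium, Liang and Zhou bounded the lower and upper spreading speeds by means of generalized principal eigenvalues. We determine both speeds exactly, and we find the time at which each point is invaded to leading order. The answer is a min-max formula built from stationary linear problems on bounded intervals. No periodicity, recurrence or symmetry is assumed. We need one additional hypothesis, a weak Harnack inequality, which we verify for two large classes of kernels. Without it, the upper speed need not be determined by the linearized equation.
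\end{abstract}

\keywords{Nonlocal dispersal, spreading speed, heterogeneous media, Green function, min-max formula}
\maketitle

\section{Introduction}

This paper is about the speed of invasion in the problem
\begin{equation}\label{main}
\left\{
\begin{aligned}
&u_t(t,x)=\int_{\R}u(t,y)K(x,dy)-b(x)u(t,x)+f(x,u),\quad t>0,\ x\in\R,\\
&u(0,\cdot)=u_0\in C_c(\R),\quad 0\le u_0\le1,\quad u_0\not\equiv0.
\end{aligned}
\right.
\end{equation}
Here $K(x,\cdot)$ is a nonnegative measure of total mass $b(x)$, and $f$ is a KPP reaction such as $c(x)s(1-s)$. The local counterpart of \eqref{main} is
\begin{equation}\label{local}
u_t=d(x)u_{xx}+q(x)u_x+f(x,u).
\end{equation}
For both equations, propagation to the right is measured by the upper and lower spreading speeds
\begin{align*}
\omega^*&=\inf\Big\{\omega\ge0:\ \lim_{t\to\infty}\sup_{x\ge\omega t}u(t,x)=0\Big\},\\
\omega_*&=\sup\Big\{\omega\ge0:\ \lim_{t\to\infty}\inf_{0\le x\le\omega t}u(t,x)=1\Big\}.
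\end{align*}

The study of \eqref{local} with constant coefficients goes back to Fisher \cite{Fi} and to Kolmogorov, Petrovsky and Piskunov \cite{KPP}. Aronson and Weinberger \cite{AW} showed that the two speeds agree in that case. G\"artner and Freidlin \cite{GF}, \cite[Chapter 7]{Fr} obtained the same conclusion, with a formula for the speed, in periodic and in random media. For nonlocal dispersal, periodic habitats were treated by Shen and Zhang \cite{SZ}, almost periodic ones by Liang and Zhou \cite{LZ,LZap}, and random ones by Y.~Zhang \cite{Zh} and Zlato\v s \cite{Zl2}. For time-dependent kernels see the recent work of Jin and Zhou \cite{JZ}.

Much less is known when the medium has no such structure. Berestycki and Nadin \cite{BN1,BN2} used generalized principal eigenvalues to define two numbers $\underline\omega,\overline\omega$ such that, for \eqref{local},
\begin{equation}\label{bounds}
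\underline\omega\le\omega_*\le\omega^*\le\overline\omega .
\end{equation}
Liang and Zhou proved \eqref{bounds} for lattice systems \cite{LZlat} and for \eqref{main} \cite[Theorem 2.1]{LZ}. These inequalities identify the speeds only if $\underline\omega=\overline\omega$. Garnier, Giletti and Nadin \cite{GGN} found media in which $\omega_*<\omega^*$. For a medium made of two kinds of patches whose lengths grow geometrically, they obtained estimates of the speeds \cite[Proposition 3.1]{GGN}, but not their values. Zlato\v s \cite{Zl1} proved, for local diffusion and for a class of even kernels, that the leading order of the dynamics depends on $f$ only through $f_s'(\cdot,0)$. He also pointed out that the solution of the linearized equation may spread at the wrong speed. We know of no formula for $\omega_*$ or $\omega^*$ in a general spatially heterogeneous medium, for either equation.

In this paper we give such a formula for \eqref{main}. From Dirichlet problems on intervals of length $5\ell$ we construct a function $T_\ell(x)$, and we prove that it is the invasion time of $x$, up to a relative error that tends to $0$ as $\ell\to\infty$. In particular,
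\[
\omega_*=\lim_{\ell\to\infty}\liminf_{x\to+\infty}\frac{x}{T_\ell(x)},\qquad
\omega^*=\lim_{\ell\to\infty}\limsup_{x\to+\infty}\frac{x}{T_\ell(x)}.
\]
We add one hypothesis to those of \cite{LZ}, a weak Harnack inequality. It cannot be dropped: under the hypotheses of \cite{LZ} alone, two reactions with the same linearization can have different upper speeds (Example \ref{ex:H}). We then simplify the formula for symmetric kernels and for almost periodic or random media. Finally, we compute both speeds in a medium with geometrically growing patches, where all three inequalities in \eqref{bounds} turn out to be strict.

The proof borrows three ideas. The description of a KPP front by paths with constrained partial actions comes from the geometric optics of slowly varying media, due to Evans and Souganidis \cite{ES} and Freidlin \cite{Fr2}. Constraints of this kind also govern branching random walks in time-dependent environments \cite{FZ}, where Mallein \cite{Ma} showed that they lead to monotone Lagrange multipliers. The exchange of a small exponential loss for a short delay is used in \cite{Zl1}. What has to be added is a way to work when the medium has no limiting Hamiltonian and varies on all scales.

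\section{Preliminaries: assumptions, definitions, results}

The reaction is as in \cite{LZ}. It is continuous on $\R\times[0,1]$, vanishes for $s=0$ and $s=1$, and $\sup_x\|f(x,\cdot)\|_{C^{1+\alpha}}<\infty$ for some $\alpha\in(0,1)$. The function $c=f_s'(\cdot,0)$ is continuous, and
\[
0<\inf_{y\in\R}f(y,s)\le f(x,s)\le c(x)s\qquad\text{for }x\in\R,\ 0<s<1 .
\]
Write $K\phi(x)=\int\phi(y)K(x,dy)$, $a=b-c$, $A=\|a\|_\infty$ and $B=\|b\|_\infty$. The linearized operator is $\cL\phi=K\phi-a\phi$. It acts on bounded Borel functions with the supremum norm, and $S_t=e^{t\cL}$ preserves positivity. We use the standard comparison principle (cf.\ \cite[Lemma 4.1]{LZ}) without comment.

Of the hypotheses (K1)--(K5) of \cite{LZ} we keep the following three, with their labels.

\smallskip\noindent
(K1) $K$ preserves bounded continuous functions, and for all $p\ge0$
\[
h(p):=A+\sup_x\int e^{p|y-x|}K(x,dy)<\infty .
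\]
(K4) Let $H(x,p)=\int e^{p(y-x)}K(x,dy)-a(x)$ and $k(p)=\liminf_{|x|\to\infty}H(x,p)$. Then $k(p)>0$ for all $p\in\R$, and $k(p)/|p|\to\infty$ as $|p|\to\infty$.

\smallskip\noindent
(K5) $e^{tK}u_0(x)>0$ for all $t>0$ and $x\in\R$.

\smallskip
For $y\in\Z$ let $U_y=[y,y+1)$ and $\chi_y=\mathbf 1_{U_y}$. The additional hypothesis is:

\smallskip\noindent
(H) For all $\eps,M>0$ there is $t_0$ such that
\[
S_t\chi_y(x)\le e^{\eps t}S_t\chi_y(x')+e^{-Mt}\qquad\text{for }t\ge t_0,\ y\in\Z,\ |x-x'|\le1 .
\]

\begin{prop}\label{prop:H}
Assume (K1), and let $a$ be uniformly continuous. Then (H) holds in each of the following cases.
\begin{enumerate}
\item[(i)] $K(x,dy)=K(x,y)dy$, where $\theta_0\mathbf 1_{\{|x-y|\le\Delta\}}\le K(x,y)\le k_0$ for some $\theta_0,\Delta,k_0>0$.
\item[(ii)] $K\phi(x)=\int\phi(x-\xi)\nu(d\xi)$, and the finite sums of points of $\operatorname{supp}\nu$ are dense in $\R$.
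\end{enumerate}
\end{prop}

Case (i) is condition (K3)$'$ of \cite{LZ}. Case (ii) allows purely atomic kernels.

The letter $D$ will denote a bounded interval $[y_1,y_2)$ with integer endpoints. Put $\cL_D\phi=\mathbf 1_D\cL(\mathbf 1_D\phi)$, $S^D_t\phi=e^{t\cL_D}(\mathbf 1_D\phi)$ and
\[
\Lambda(D)=\lim_{t\to\infty}t^{-1}\ln\|S_t^D\| .
\]
This is the generalized principal Dirichlet eigenvalue of $\cL$ in $D$. It is nondecreasing in $D$. We use (K4) only through the following instability property.

\smallskip\noindent
(U) There are $\kappa>0$ and $r_0\in\N$ such that $\Lambda(D)\ge\kappa$ whenever $|D|\ge r_0$.

\begin{prop}\label{prop:U}
(K1) and (K4) imply (U).
\end{prop}

Fix an integer $\ell\ge r_0$. A \emph{step} is a pair $e=(i,i')$ of integers with $|i-i'|=1$. To both steps $(j-1,j)$ and $(j,j-1)$ we attach the interval
\[
D_e=D_j=[(j-3)\ell,(j+2)\ell).
\]
A \emph{walk} $\gamma=(e_1,\dots,e_n)$ is a sequence of steps, each starting where the previous one ends. We write $|\gamma|=n$.

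\begin{defn}\label{def:T}
For $e=(i,i')$ and $\lambda>\Lambda(D_e)$, let $\phi$ be the bounded solution of
\[
\lambda\phi-\cL\phi=\chi_{i\ell}\ \text{ in }D_e,\qquad \phi=0\ \text{ outside }D_e,
\]
and set $\mu_e(\lambda)=-\ln\int_{U_{i'\ell}}\phi$. The \emph{travel time} of a walk is
\begin{equation}\label{Tgamma}
T(\gamma)=\sup\Big\{\sum_{i=1}^n\frac{\mu_{e_i}(\lambda_i)}{\lambda_i}:\
\lambda_1\ge\lambda_2\ge\dots\ge\lambda_n,\ \ \lambda_i>\Lambda(D_{e_i})\Big\},
\end{equation}
and the empty walk has travel time $0$. The sequences $(\lambda_i)$ in \eqref{Tgamma} are called \emph{admissible}. Finally,
\[
T_\ell(x)=\inf\{T(\gamma):\ \gamma\text{ is a walk from }0\text{ to }\lfloor x/\ell\rfloor\}.
\]
\end{defn}

Our main result is the following.

\begin{thm}\label{thm:main}
Assume (K1), (K5), (H), and either (K4) or merely (U). Let $u$ solve \eqref{main}. For every $\eps\in(0,1)$ there is $\ell_0$ such that for all $\ell\ge\ell_0$:
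\begin{enumerate}
\item[1)] $\displaystyle\lim_{t\to\infty}\sup\{u(t,x):\ T_\ell(x)\ge(1+\eps)t\}=0$;
\item[2)] $\displaystyle\lim_{t\to\infty}\inf\{u(t,x):\ T_\ell(x)\le(1-\eps)t\}=1$.
\end{enumerate}
Moreover, the limits in $\ell$ below exist, and
\begin{equation}\label{speeds}
\omega_*=\lim_{\ell\to\infty}\liminf_{x\to+\infty}\frac{x}{T_\ell(x)},\qquad
\omega^*=\lim_{\ell\to\infty}\limsup_{x\to+\infty}\frac{x}{T_\ell(x)}.
\end{equation}
In particular, both speeds depend only on $K$ and $f_s'(\cdot,0)$.
\end{thm}

\begin{rem}
Informally, $\mu_e(\lambda)/\lambda$ is the time needed to cross one block by a linear mode that grows like $e^{\lambda t}$. The order $\lambda_1\ge\dots\ge\lambda_n$ is dual to the bound $u\le1$, and it is the only trace of the nonlinearity. The infimum over walks allows a point to be invaded from a favourable region that lies beyond it.
\end{rem}

\section{Properties of the linearized operator}

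For $y,z\in\Z$ put
\[
P_t(y,z)=\sup_{U_z}S_t\chi_y,\qquad Q_t(y,z)=\inf_{U_z}S_t\chi_y,\qquad Q^D_t(y,z)=\inf_{U_z}S^D_t\chi_y .
\]
We write $Q_t^{[\rho]}(y,z)$ for $Q_t^D(y,z)$ with $D=[z-\rho,z+\rho+1)$. By positivity,
\begin{equation}\label{super}
Q^D_{s+t}(y,z')\ge Q^D_s(y,z)\,Q^D_t(z,z'),
\end{equation}
and the same holds for $Q$.

\begin{lemma}\label{lem:basic}
Assume (K1), and let $0\le\phi\le1$.
\begin{enumerate}
\item[(a)] $S_t^D\phi$ is nondecreasing in $D$, and $S^D_t\phi\le S_t\phi\le e^{h(0)t}$. Also $S^D_{t+s}\phi\ge e^{-as}S^D_t\phi$, and likewise for $S$.
\item[(b)] $P_t(y,z)\le e^{h(p)t-p(|y-z|-1)}$ for all $p\ge0$.
\item[(c)] $Q_t(y,z)\le Q^{[\rho]}_t(y,z)+2e^{h(1)t-\rho}$.
\item[(d)] Let $M>0$ and $N=M+A+eB$. Then for $0<s\le t$,
\[
S_t\phi\le(t/s)^{Nt}e^{A(t-s)}S_s\phi+e^{-Mt}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow by comparison, since $K\ge0$ and $\cL e^{\pm px}\le h(p)e^{\pm px}$. For (c), let $D=[y_1,y_2)$. The function $S_t\phi-S_t^D\phi$ solves the linear equation in $D$, vanishes there at $t=0$, and is at most $e^{h(0)t}$ outside $D$. Hence it lies below the supersolution $e^{h(1)t}(e^{x-y_2}+e^{y_1-x})$, which gives (c).

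For (d), iteration of Duhamel's formula gives
\[
S_t\phi(x_0)=\sum_{n\ge0}\ \int_{t_0+\dots+t_n=t}\int e^{-\sum_{i=0}^nt_ia(x_i)}\phi(x_n)\prod_{i=1}^nK(x_{i-1},dx_i)\,dt_1\cdots dt_n ,
\]
where all $t_i\ge0$. Multiply the $t_i$ by $s/t$. This shows that the $n$-th term is at most $(t/s)^ne^{A(t-s)}$ times the $n$-th term of $S_s\phi(x_0)$. We use this for $n\le Nt$. The remaining terms add up to at most $e^{At}\sum_{n>Nt}(Bt)^n/n!\le e^{(A+eB-N)t}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:H}]
Let $\eps\in(0,1)$, $M>0$, $|x-x'|\le1$ and $v(t,\cdot)=S_t\chi_y$. Choose $d\in(0,1]$ such that $|a(\cdot+\xi)-a|\le\eps/2$ for $|\xi|\le d$. Note that $S_1\ge e^{-A}e^K$.

(i) A sufficiently high convolution power of $\mathbf 1_{[-\Delta,\Delta]}$ is bounded below on $[-3,3]$. So there is $\vartheta\in(0,1)$ such that
\[
S_r\phi(\tilde x)\ge\vartheta^r\int_{\tilde x-r-2}^{\tilde x+r+2}\phi\qquad(\phi\ge0,\ \tilde x\in\R)
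\]
for $r=1$, and then for all $r\in\N$ by induction. Set
\[
W=\sup_{0\le s\le t}e^{-a(x)(t-s)}\int_{x-r-1}^{x+r+1}v(s,\cdot).
\]
If $|\tilde x-x|\le d$, then $v(t+r,\tilde x)\ge e^{-a(\tilde x)(t-s)}v(s+r,\tilde x)$ for all $s\le t$, and so $v(t+r,\tilde x)\ge\vartheta^re^{-\eps t/2}W$. Therefore
\[
v(t+r+1,x')\ge d\,\vartheta^{r+1}e^{-\eps t/2}W .
\]
On the other hand, $v(t,x)=e^{-a(x)t}\chi_y(x)+\int_0^te^{-a(x)(t-s)}Kv(s,x)\,ds$. Splitting $Kv$ at distance $r$ from $x$, we get for every $p\ge0$
\[
v(t,x)\le(1+k_0t)W+t\,h(p)e^{h(0)t-pr}.
\]
Take $r=\lceil\delta t\rceil$ with $0<\delta\le1/2$. For large $t$, Lemma \ref{lem:basic}(d), with $M+2$ in place of $M$, gives
\[
v(t+r+1,x')\le e^{(4N+2A)\delta t}v(t,x')+e^{-(M+2)t}.
\]
Choose $\delta$ with $(4N+2A+2|\ln\vartheta|)\delta<\eps/2$, and then $p$ with $p\delta>h(0)+M$. The last three displays yield (H).

(ii) The measure $\sum_n\nu^{*n}/n!$ has full support. By compactness there is $\vartheta>0$ such that $S_1\phi(\tilde x)\ge\vartheta\inf_I\phi$ for all $\phi\ge0$, all $\tilde x$, and all intervals $I\subset[\tilde x-4,\tilde x+4]$ of length $d$. Let $|\xi|\le d$. Then $v(1,\cdot)\ge\vartheta\chi_y(\cdot-\xi)$. Since $K$ commutes with translations, comparison gives $v(t+1,x+\xi)\ge\vartheta e^{-\eps t/2}v(t,x)$. Hence $v(t+2,x')\ge\vartheta^2e^{-\eps t/2}v(t,x)$. Lemma \ref{lem:basic}(d), applied between the times $t$ and $t+2$, now yields (H).
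\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:U}]
Let $\bar c=\sup c$, and fix $p_0>0$ with $k(\pm p_0)>\bar c+3$. By (K1), the functions $H(x,\cdot)$ are equicontinuous on $[-p_0,p_0]$. So there are $\kappa\in(0,1)$ and $R$ such that, for $|x|\ge R$,
\[
H(x,p)\ge3\kappa\quad(|p|\le p_0),\qquad H(x,\pm p_0)\ge\bar c+3\kappa .
\]
Let $\psi(0)=0$ and $\psi'(x)=-\max\{-p_0,\min\{p_0,x/L\}\}$, and put $\phi=e^{\psi(\cdot-y)}$. Since $\psi''\ge-1/L$,
\[
e^{\psi(x')-\psi(x)}\ge e^{\psi'(x)(x'-x)}\Big(1-\frac{(x'-x)^2}{2L}\Big).
\]
By (K1) we can therefore fix $L$ such that $\cL\phi\ge(H(x,\psi'(x-y))-\kappa)\phi$ for all $x,y$.

Let $\eta=\kappa e^{-p_0^2L/2}/(1+\bar c)$ and $\tilde\phi=(\phi-\eta)_+$. Suppose that the compact support of $\tilde\phi$ lies in $\{|x|\ge R\}$. Where $\tilde\phi>0$ we have $\cL\tilde\phi\ge\cL\phi-\eta\bar c$. If $|x-y|\ge p_0L$, this is at least $(\bar c+2\kappa)\phi-\eta\bar c\ge\kappa\phi$. If $|x-y|\le p_0L$, then $\phi\ge e^{-p_0^2L/2}$, and it is at least $2\kappa\phi-\eta\bar c\ge\kappa\phi$. Thus $\cL\tilde\phi\ge\kappa\tilde\phi$ on $\R$. Every sufficiently long $D$ contains such a support, and then $S_t^D\tilde\phi\ge e^{\kappa t}\tilde\phi$.
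\end{proof}

From now on, except in Example \ref{ex:H}, we assume (K1), (K5), (H) and (U). The letter $C$ denotes constants that depend only on $K$ and $f$.

\begin{lemma}\label{lem:harnack}
\begin{enumerate}
\item[(a)] For each $\delta\in(0,1]$ there are $\beta_\delta>0$ and $\rho_\delta\in\N$ such that $Q_\delta^{[\rho_\delta]}(y,z)\ge e^{-\beta_\delta}$ whenever $|y-z|\le1$.
\item[(b)] Let $M\ge1$ and $\eta>0$. If $t\ge t_0(M,\eta)$, $\rho\ge\rho(M,t)$ and $|y-z|\le Mt$, then
\[
P_t(y,z)\le e^{\eta t}Q_t^{[\rho]}(y,z)\le e^{\eta t}Q_t(y,z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $S_t\chi_y\ge e^{-At}$ on $U_y$, and each point of $U_z$ is within distance $1$ of a point of $U_y$. So (H), with $M=A+1$, gives $t_1\ge1$ such that $Q_{t_1}(y,z)$ has a positive lower bound independent of $y,z$. By Lemma \ref{lem:basic}(d) with $M$ large, so does $Q_\delta(y,z)$. Now apply Lemma \ref{lem:basic}(c).

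(b) Use (a) $|y-z|$ times with $\delta=1/M$, and Lemma \ref{lem:basic}(a) for the remaining time. This gives
\begin{equation}\label{crude}
Q_t(y,z)\ge e^{-M't}\quad\text{for }|y-z|\le Mt,\qquad M'=M\beta_{1/M}+A .
\end{equation}
By (H), $P_t\le e^{\eta t/2}Q_t+e^{-M't}\le2e^{\eta t/2}Q_t$ for large $t$. By \eqref{crude} and Lemma \ref{lem:basic}(c), $Q_t\le2Q_t^{[\rho]}$ for large $\rho$.
\end{proof}

The next lemma shows that the growth rate $\Lambda(D)$ is almost attained within a time that does not depend on the location of $D$.

\begin{lemma}\label{lem:wait}
Given $L\in\N$ and $\eta>0$, there are $\theta\ge1$ and $C_1$ with the following property. If $w(y)=\theta^{-1}\ln(Q_\theta(y,y)/2)$, then
\[
\|S_t^D\|\le C_1e^{(w(y)+\eta)t}\qquad\text{for }t\ge0,\ |D|\le L,\ y\in D\cap\Z .
\]
In particular $\Lambda(D)\le w(y)+\eta$.
\end{lemma}

\begin{proof}
Let $\theta=s+2L$ with $s$ large, and note that $-A-1\le w\le h(0)$. There are $y',z'\in D\cap\Z$ with $\|S^D_s\|\le LP_s(y',z')$. By Lemma \ref{lem:harnack} and \eqref{super},
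\[
\|S_s^D\|\le Le^{\eta s/2}Q_s(y',z')\le Le^{\eta s/2+2L\beta_1}Q_\theta(y,y)\le e^{(w(y)+\eta)s},
\]
once $s$ is large in terms of $L$ and $\eta$. The semigroup property gives the claim.
\end{proof}

Let $e=(i,i')$, $y=i\ell$, $z=i'\ell$ and $\lambda>\Lambda(D_e)$, so that $\lambda>\kappa$. Then
\begin{equation}\label{laplace}
e^{-\mu_e(\lambda)}=\int_0^\infty e^{-\lambda t}\int_{U_z}S_t^{D_e}\chi_y\,dx\,dt .
\end{equation}
Hence $\mu_e$ is nondecreasing and concave. Keeping only the times in $[t,t+1]$ and using Lemma \ref{lem:basic}(a), we obtain
\begin{equation}\label{muupper}
\mu_e(\lambda)\le\lambda(t+1)+A-\ln Q_t^{D_e}(y,z)\qquad\text{for all }t\ge0 .
\end{equation}

\begin{lemma}\label{lem:mu}
If $\lambda\ge\bar\lambda:=h(1)+1$, then $\mu_e(\lambda)\ge\ell-1$. If $\delta\in(0,1]$ and $\ell$ is large in terms of $\delta$, then
\[
\mu_e(\lambda)\le(\beta_\delta+1+2\delta\lambda)\ell\qquad\text{for all }\lambda>\Lambda(D_e).
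\]
Consequently, for large $\ell$ we have $\mu_e(\lambda)/\lambda\le C\ell$, and
\begin{equation}\label{length}
C^{-1}\ell|\gamma|\le T(\gamma)\le C\ell|\gamma|\qquad\text{for every walk }\gamma .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{laplace} and Lemma \ref{lem:basic}(b) with $p=1$. The second follows from \eqref{muupper}, because $Q^{D_e}_{\delta\ell}(y,z)\ge e^{-\beta_\delta\ell}$ when $\ell>\rho_\delta$. For \eqref{length}, take $\lambda_i\equiv\bar\lambda$ on the left and $\delta=1$ on the right.
\end{proof}

By \eqref{length}, the infimum that defines $T_\ell(x)$ is attained.

\section{Proof of the exact spreading property}

In this section $\eps\in(0,1/2)$, and $\ell$ is large in terms of $\eps$. Constants $C_*$ may depend on $K,f,u_0,\eps,\ell$, but not on $t$, $x$ or the walk. The \emph{tail sums} of a sequence $g_1,\dots,g_n$ are the numbers $\sum_{i\ge j}g_i$, $1\le j\le n$. Since $u_t\ge Ku-Bu$, we have $u(t+s,x)\ge e^{-Bs}u(t,x)$, and (K5) gives $u>0$ for $t>0$.

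\subsection{The region that is not yet invaded}

As $\eps$ is arbitrary, part 1 of Theorem \ref{thm:main} follows from the next estimate.

\begin{prop}\label{prop:upper}
For all $t>0$ and $x\in\R$,
\[
T_\ell(x)\le(1+C\eps)t+C|\ln u(t,x)|+C_* .
\]
\end{prop}

\begin{proof}
Put $p=\beta_\eps+1$ and $M=h(p)+p$. Fix $m\ge\max\{1,t_0(M,\eps)\}$ with $\ln(3/\eps)\le\eps m$, and an integer $\rho\ge\max\{Mm,\rho_\eps,\rho(M,m)\}$. These numbers do not depend on $\ell$.

\emph{Step 1: Tracing the solution backwards.}
Let $v_k(z)=\sup_{U_z}u(km,\cdot)\le1$. Since $f(x,s)\le c(x)s$,
\[
v_k(z)\le\sum_{y\in\Z}P_m(y,z)v_{k-1}(y).
\]
As $\sum_y\frac\eps3e^{-\eps|y-z|}<1$, some $y$ satisfies $P_m(y,z)v_{k-1}(y)\ge\frac\eps3e^{-\eps|y-z|}v_k(z)$. Start from $n=\lceil t/m\rceil$ and $y_n=\lfloor x\rfloor$, and choose $y_{n-1},\dots,y_0$ successively in this way. Then $U_{y_0}$ meets $\operatorname{supp}u_0$. Set
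\[
d_k=|y_k-y_{k-1}|,\qquad E=-\ln v_n(y_n)\le|\ln u(t,x)|+Bm,\qquad Y=E+nm .
\]
Because $v_j\le1$, we get
\begin{equation}\label{tails}
\sum_{k>j}\ln P_m(y_{k-1},y_k)\ge-E-\eps nm-\eps\sum_{k=1}^nd_k\qquad(0\le j<n).
\end{equation}
For $j=0$, Lemma \ref{lem:basic}(b) bounds the left side by $n(h(1)m+1)-\sum d_k$. Hence $\sum d_k\le CY$.

\emph{Step 2: A chain of local moves.}
We use two kinds of moves from an integer $y$ to an integer $z$. Each has a duration $s$ and a gain $g$:
\begin{itemize}
\item a \emph{unit move} has $|y-z|=1$, $s=\eps$ and $g=-\beta_\eps$;
\item a \emph{regular move} has $|y-z|\le Mm$, $s=m$ and $g=\ln P_m(y,z)-\eps m$.
\end{itemize}
By Lemma \ref{lem:harnack}, $Q_s^{[\rho]}(y,z)\ge e^g$ in both cases.

If $d_k\le Mm$, go from $y_{k-1}$ to $y_k$ by one regular move. Otherwise use $d_k$ unit moves. In the latter case Lemma \ref{lem:basic}(b) gives
\[
\ln P_m(y_{k-1},y_k)\le Mm-pd_k\le-\beta_\eps d_k ,
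\]
so any part of these unit moves has total gain at least $\ln P_m(y_{k-1},y_k)$. Let $N=\lfloor x/\ell\rfloor$. At the beginning of the chain, add unit moves from $0$ to $y_0$. At the end, add unit moves from $y_n$ up to $(N+1)\ell$ and then down to $N\ell$. By \eqref{tails}, the resulting chain has
\begin{equation}\label{chain}
\begin{gathered}
\text{total duration}\le nm+C\eps Y+C_*,\qquad \text{total length}\le CY+C_*,\\
\text{all tail sums of the gains}\ge-E-C\eps Y-C_* .
\end{gathered}
\end{equation}

\emph{Step 3: From the chain to a walk.}
Let $\ell>2\rho+1$. Follow the chain with a marker $j$, initially $0$. Whenever the chain reaches a point $z$ with $|z-j\ell|\ge\ell$, cut it there and move the marker by one towards $z$. After this update, $|z-j\ell|<\rho$. In particular, whenever the chain is at a multiple of $\ell$, the updated marker is $z/\ell$. So the last cut is at the end of the chain, and the marker performs a walk $\gamma=(e_i)$ from $0$ to $N$. Each piece of the chain has length at least $\ell/2$, whence $|\gamma|\le(CY+C_*)/\ell$.

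Let $t_i$ and $g_i$ be the duration and the gain of the $i$-th piece. Join its two ends to the corresponding multiples of $\ell$ by at most $2\rho$ unit moves in all. For every point $z$ of the extended piece, $[z-\rho,z+\rho+1)\subset D_{e_i}$. So \eqref{super} and \eqref{muupper} give
\[
\frac{\mu_{e_i}(\lambda)}{\lambda}\le t_i-\frac{g_i}{\lambda}+C',\qquad
C'=2\rho+1+\frac{A+2\rho\beta_\eps}{\kappa},
\]
for all $\lambda>\Lambda(D_{e_i})$. Let $(\lambda_i)$ be admissible, and put $\zeta_i=1/\lambda_i$, $\zeta_0=0$. Then $\zeta_i$ is nondecreasing and at most $1/\kappa$. By \eqref{chain},
\[
\sum_i\zeta_ig_i=\sum_j(\zeta_j-\zeta_{j-1})\sum_{i\ge j}g_i\ge-\kappa^{-1}(E+C\eps Y+C_*).
\]
If $\ell\ge C'/\eps$, it follows that $T(\gamma)\le nm+CE+C\eps Y+C_*$. Since $nm\le t+m$, this is the claim.
\end{proof}

\subsection{Lower estimates for the solution}

\begin{lemma}\label{lem:step}
For each $\Theta\ge1$ there is $\delta_\Theta\in(0,1)$ such that $u(s,\cdot)\ge v\chi_y$, with $v>0$, implies
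\[
u(s+t,\cdot)\ge\tfrac12Q_t(y,z)\min\{v,\delta_\Theta\}\chi_z\qquad(0\le t\le\Theta,\ z\in\Z).
\]
\end{lemma}

\begin{proof}
We have $f(x,\xi)\ge(c(x)-C\xi^\alpha)\xi$. The function $\min\{v,\delta_\Theta\}2^{-t/\Theta}S_t\chi_y$ is at most $\delta_\Theta e^{h(0)\Theta}$ for $t\le\Theta$. It is therefore a subsolution on $[0,\Theta]$ when $\delta_\Theta$ is small.
\end{proof}

\begin{lemma}\label{lem:growth}
For $\sigma\in(0,1)$ and $L>0$ there is $C_{\sigma,L}$ such that $u(s,\cdot)\ge e^{-E}\chi_y$ implies
\[
u(t,x)\ge1-\sigma\qquad\text{for }|x-y|\le L,\quad t\ge s+2E/\kappa+C_{\sigma,L}.
\]
\end{lemma}

\begin{proof}
By (U) and Lemma \ref{lem:wait}, there is $\theta$ with $Q_\theta(z,z)\ge2e^{\kappa\theta/2}$ for all $z$. Let $R\in\N$. By Lemma \ref{lem:step} and \eqref{crude}, $u(s+R,\cdot)\ge c_Re^{-E}$ on $[y-R,y+R+1)$ for some $c_R>0$. Repeated use of Lemma \ref{lem:step} gives
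\[
u(s+R+k\theta,\cdot)\ge\min\{c_Re^{-E+k\kappa\theta/2},\delta_\theta\}
\]
on this interval. So $u(t',\cdot)\ge\delta':=\delta_\theta e^{-B\theta}$ there for all $t'\ge s+2E/\kappa+C_R$. Note that $\delta'$ does not depend on $R$.

We finish as in \cite[Section 4.3]{LZ}. The solution of $\xi'=\inf_xf(x,\xi)$, $\xi(0)=\delta'$, exceeds $1-\sigma/2$ at some time $t_1$. Let $\tilde u$ solve the equation in \eqref{main} with initial value $\max\{u(t',\cdot),\delta'\}$. Then $\tilde u\ge\xi$. The difference $W=\tilde u-u(t'+\cdot,\cdot)\ge0$ satisfies $W_t\le KW+CW$ and $W(0,x)\le e^{-R}(e^{x-y}+e^{y-x})$. Hence $W(t_1,x)\le2e^{(h(1)+C)t_1+L-R}$ for $|x-y|\le L$. Choose $R$ such that this is at most $\sigma/2$.
\end{proof}

Lemma \ref{lem:step} applies only to bounded times, whereas $\mu_e$ involves all times. The next lemma replaces $\mu_e$ by finitely many crossing times and one waiting rate.

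\begin{lemma}\label{lem:finite}
There are $\theta\ge1$ and a finite set $F\subset\N$, depending on $\eps$ and $\ell$, with the following property. For a step $e=(i,i')$ put $y=i\ell$, $z=i'\ell$ and
\[
g_e(k)=\ln\frac{Q_k(y,z)}2\quad(k\in F),\qquad w_e=\frac1\theta\ln\frac{Q_\theta(z,z)}2 .
\]
Then $|g_e(k)|\le C_*$ and $\kappa/2\le w_e\le h(0)$. For all $\lambda\ge w_e$ we have $(1+\eps)\lambda>\Lambda(D_e)$ and
\begin{equation}\label{finite}
\min_{k\in F}\big(\lambda k-g_e(k)\big)\le\mu_e\big((1+\eps)\lambda\big)+C\eps\lambda\ell .
\end{equation}
\end{lemma}

\begin{proof}
Take $\theta$ and $C_1$ from Lemma \ref{lem:wait} with $L=5\ell$ and $\eta=\eps\kappa/4$. Then $w_e\ge\Lambda(D_e)-\eta\ge\kappa/2$, and $(1+\eps)\lambda\ge\lambda+2\eta>\Lambda(D_e)$. Choose $t_1\ge\ell$ such that
\[
C_1\eta^{-1}e^{-\eta t_1}\le\tfrac12e^{-(\beta_1+h(0))\ell},
\]
and let $F=\N\cap[\eps\ell,t_1+\eps\ell+1]$. The bound on $g_e$ follows from \eqref{crude} and Lemma \ref{lem:basic}(a). Put $Z=\max_{k\in F}e^{g_e(k)-\lambda k}$. Taking $k=\ell$ shows that $Z\ge\frac12e^{-(\beta_1+\lambda)\ell}$.

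Consider the integral \eqref{laplace} at $(1+\eps)\lambda$. By Lemma \ref{lem:wait}, the times $t\ge t_1$ contribute at most
\[
C_1\int_{t_1}^\infty e^{-(\lambda-w_e+\eta)t}dt\le C_1\eta^{-1}e^{-\eta t_1}e^{-(\lambda-w_e)\ell}\le Z .
\]
For $t\le t_1$ let $k=\lceil t+\eps\ell\rceil\in F$. When $\ell$ is large, $k-t\le2\eps\ell$, and Lemma \ref{lem:harnack}(b) applies at time $k$ with $M=1/\eps$. Thus
\[
P_t(y,z)\le e^{2A\eps\ell}P_k(y,z)\le e^{2A\eps\ell+\eta k}Q_k(y,z)\le2Ze^{2A\eps\ell+(\lambda+\eta)(t+2\eps\ell)}.
\]
These times therefore contribute at most $2\eta^{-1}Ze^{2(A+\lambda+\eta)\eps\ell}$. Since $\lambda\ge\kappa/2$, the whole integral is at most $e^{C\eps\lambda\ell}Z$ for large $\ell$. This is \eqref{finite}.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of part 2]
Let $\gamma=(e_1,\dots,e_n)$ be a walk from $0$ to $N=\lfloor x/\ell\rfloor$. We claim that, for each $\sigma\in(0,1)$,
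\begin{equation}\label{lower}
u(t,x)\ge1-\sigma\qquad\text{for }t\ge(1+C\eps)T(\gamma)+C_*\sqrt{T(\gamma)}+C_*+C_{\sigma,\ell}.
\end{equation}
Part 2 follows by taking a minimizing walk, since $\eps$ is arbitrary. By continuity, $u(1,\cdot)\ge v_0\chi_0$ for some $v_0>0$. So the case $n=0$ follows from Lemma \ref{lem:growth}, and we assume $n\ge1$. Write $g_i=g_{e_i}$ and $w_i=w_{e_i}$.

\emph{Step 1: A linear program.}
Let $V$ be the minimum of $\sum_i\big(\sum_kk\pi_i(k)+s_i\big)$ over probability vectors $\pi_i$ on $F$ and numbers $s_i\ge0$, subject to
\[
\sum_{i\ge j}\Big(\sum_kg_i(k)\pi_i(k)+w_is_i\Big)\ge0\qquad(1\le j\le n).
\]
The program is feasible because $w_n>0$, and its objective is nonnegative. Attach a multiplier $\nu_j\ge0$ to the $j$-th constraint, and put $\zeta_i=\sum_{j\le i}\nu_j$. Linear programming duality gives
\[
V=\max\Big\{\sum_{i=1}^n\min_{k\in F}\big(k-\zeta_ig_i(k)\big):\ 0\le\zeta_1\le\dots\le\zeta_n,\ \ \zeta_iw_i\le1\Big\}.
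\]
By continuity, it suffices to bound this sum when $\zeta_1>0$. Then $\lambda_i=1/\zeta_i$ is nonincreasing and $\lambda_i\ge w_i$. By Lemma \ref{lem:finite}, the sequence $((1+\eps)\lambda_i)$ is admissible. Divide \eqref{finite} by $\lambda_i$, sum over $i$, and use \eqref{length}. We obtain
\[
V\le(1+\eps)T(\gamma)+C\eps\ell n\le(1+C\eps)T(\gamma).
\]

\emph{Step 2: Rounding.}
Let $(\pi_i,s_i)$ be optimal. Take independent random variables $k_i$ and $N_i$, where $k_i$ has law $\pi_i$, and $N_i\in\{\lfloor s_i/\theta\rfloor,\lfloor s_i/\theta\rfloor+1\}$ has mean $s_i/\theta$. The variables $k_i+\theta N_i$ and $g_i(k_i)+w_i\theta N_i$ have variances at most $C_*$. By Kolmogorov's maximal inequality, some realization satisfies
\[
\bar t:=\sum_i(k_i+\theta N_i)\le V+C_*\sqrt n,\qquad
\min_j\sum_{i\ge j}\big(g_i(k_i)+w_i\theta N_i\big)\ge-C_*\sqrt n .
\]

\emph{Step 3: Following the walk.}
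Let $\Theta=\max\{\theta,\max F\}$. For $i=1,\dots,n$ in turn, apply Lemma \ref{lem:step} once with time $k_i$ to cross $e_i$, and then $N_i$ times with time $\theta$ to stay at its endpoint. Each application turns a lower bound $v$ into $e^g\min\{v,\delta_\Theta\}$, where $g=g_i(k_i)$ or $g=w_i\theta$. By induction, the final bound is at least $\min\{v_0,\delta_\Theta\}$ times the exponential of the least tail sum of these gains. Since $w_i>0$, Step 2 shows that all tail sums are at least $-C_*\sqrt n$. Hence
\[
u(1+\bar t,\cdot)\ge\min\{v_0,\delta_\Theta\}e^{-C_*\sqrt n}\chi_{N\ell}.
\]
Now \eqref{lower} follows from Lemma \ref{lem:growth} and \eqref{length}.
\end{proof}

\begin{proof}[Proof of \eqref{speeds}]
Let $\omega_\ell^-$ and $\omega_\ell^+$ be the lower and upper limits of $x/T_\ell(x)$ as $x\to+\infty$. They are positive and finite by \eqref{length}. Let $\ell\ge\ell_0(\eps)$ and $\omega>0$.

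If $\omega>(1+\eps)\omega_\ell^+$, then for large $t$ we have $T_\ell\ge(1+\eps)t$ on $[\omega t,\infty)$. So $\omega^*\le\omega$ by part 1. If $\omega<(1-\eps)\omega_\ell^+$, there are $x_k\to\infty$ with $T_\ell(x_k)\le(1-\eps)x_k/\omega$. By part 2, $u(x_k/\omega,x_k)\to1$, so $\omega^*\ge\omega$.

If $\omega<(1-\eps)\omega_\ell^-$, then for large $t$ we have $T_\ell\le(1-\eps)t$ on $[0,\omega t]$. So $\omega_*\ge\omega$ by part 2. If $\omega>(1+\eps)\omega_\ell^-$, part 1 gives $u(x_k/\omega,x_k)\to0$ along some sequence $x_k\to\infty$, so $\omega_*\le\omega$.

Thus $\omega^*/\omega_\ell^+$ and $\omega_*/\omega_\ell^-$ lie in $[1-\eps,1+\eps]$ for all $\ell\ge\ell_0(\eps)$.
\end{proof}

\subsection{An example without (H)}

The bounds \eqref{bounds} of \cite{LZ} do not require (H). We now show that in that generality no formula in terms of $K$ and $f_s'(\cdot,0)$ can give $\omega^*$. Here $\delta_y$ is the Dirac mass at $y$.

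\begin{example}\label{ex:H}
For $n\in\Z$ let
\[
K(n,\cdot)=\tfrac12(\delta_{n-1}+\delta_{n+1}),\qquad
K(n+\tfrac12,\cdot)=\tfrac12(\delta_{n-4}+\delta_{n+5})+3\delta_{n-1/2},
\]
and let $x\mapsto K(x,\cdot)$ be affine between consecutive points of $\frac12\Z$. Let $u_0(0)>0$, and let $f=f(s)$ with $f'(0)=1$. Then (K1)--(K5) of \cite{LZ} hold. If $f(s)=s$ on $[0,\frac12]$, then $\omega^*\ge3$. If $f(s)=s(1-s)$, then $\omega^*\le2$.
\end{example}

\begin{proof}
The kernel has bounded range and mass and depends continuously on $x$, which gives (K1) and (K2). Each $K(x,\cdot)$ gives mass at least $\frac12$ to $\Z\cap[x-5,x-\frac12]$ and to $\Z\cap[x+\frac12,x+5]$. This gives (K3) with $\eta_0=5$, $\delta_0=\frac12$. It also gives (K5), because $e^{tK}u_0>0$ on $\Z$. The number $H(x,p)$ is a convex combination of
\[
e^{p\xi}\cosh p\ge\tfrac12e^{|p|/2}\quad\text{and}\quad
e^{p\xi'}\big(\cosh\tfrac{9p}2+3e^{-p}\big)-3\ge\tfrac12e^{4|p|}-\tfrac92|p|>0,
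\]
where $|\xi|,|\xi'|\le\frac12$. So (K4) holds. The functions $v_n=u(\cdot,n)$ and $w_n=u(\cdot,n+\frac12)$ solve
\begin{align*}
v_n'&=\tfrac12(v_{n-1}+v_{n+1})-v_n+f(v_n),\\
w_n'&=3(w_{n-1}-w_n)+\tfrac12(v_{n-4}+v_{n+5})-w_n+f(w_n).
\end{align*}

Suppose that $f(s)=s$ on $[0,\frac12]$. Then $v_5'\ge0$ whenever $v_5\le\frac12$, so $\inf_{t\ge1}v_5>0$. As $w_0'\ge\frac12v_5-4w_0$, there is $\sigma\in(0,\frac12)$ with $w_0\ge\sigma$ for $t\ge2$. Let $\Pi$ be a Poisson process of rate $3$. The functions $\underline w_n(t)=\sigma\,\mathbb P(\Pi_{t-2}\ge n)$ satisfy $\underline w_n'=3(\underline w_{n-1}-\underline w_n)$ for $n\ge1$. By comparison, $w_n\ge\underline w_n$ for $n\ge0$ and $t\ge2$. Hence $\omega^*\ge3$.

Suppose that $f(s)=s(1-s)$. Since $\cosh1<2$, there is $C_0\ge1$ with $v_n\le\min\{1,C_0e^{-(n-2t)}\}$. So $v_n\le C_0e^{-p(n-2t)}$ for all $p\in(0,1]$. Given $\sigma>0$, choose such a $p$ with $3(e^p-1)\le\sigma$. For large $C_1$, the function $\sigma+C_1e^{-p(n-2t)}$ is a supersolution of the second equation and dominates $w_n(0)$. Because $b\ge1$, it follows that for all $x\in\R$
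\[
u_t\le Ku-u^2\le3\sigma+C_2e^{-p(x-2t)}-u^2 .
\]
Therefore $u\le\sqrt{3\sigma}+C_3e^{-p(x-2t)}$ for large $C_3$. As $\sigma$ is arbitrary, $\omega^*\le2$.
\end{proof}

\section{Symmetric kernels and special media}

We now look at cases in which only the straight walk matters. Write $\mu_j=\mu_{(j-1,j)}$ and
\[
\tau_\ell(n)=\sup\Big\{\sum_{j=1}^n\frac{\mu_j(\lambda_j)}{\lambda_j}:\ \lambda_1\ge\dots\ge\lambda_n,\ \ \lambda_j>\Lambda(D_j)\Big\}.
\]
Clearly $T_\ell(n\ell)\le\tau_\ell(n)$.

\subsection{Symmetric kernels}

\begin{thm}\label{thm:sym}
If the measure $K(x,dy)dx$ is symmetric in $(x,y)$, then
\[
\omega^*=\lim_{\ell\to\infty}\limsup_{n\to\infty}\frac{n\ell}{\tau_\ell(n)} .
\]
\end{thm}

\begin{proof}
Let $\eps\in(0,1)$, let $\ell$ be large, and let $\gamma$ be a walk from $0$ to $n\ge1$. By \eqref{speeds}, it suffices to find $n'\ge n$ with $\tau_\ell(n')\le(1+\eps)^2T(\gamma)$.

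The operator $S_t^D$ is self-adjoint on $L^2(D)$, and by Schur's test its norm there is at most $\|S_t^D\|$. So the $L^2$ spectrum of $\cL_D$ lies in $(-\infty,\Lambda(D)]$. Therefore
\begin{equation}\label{sym}
\mu_{(j,j-1)}(\lambda)=\mu_j(\lambda)\ge\ln(\lambda-\Lambda(D_j)).
\end{equation}

Say that the steps $(j-1,j)$ and $(j,j-1)$ have \emph{index} $j$. Call $e_i$ a \emph{record} if $\Lambda(D_{e_i})\ge\Lambda(D_{e_k})$ for all $k\ge i$. The last step is a record of index at least $n$. Let $e_{i^*}$ be the first record of index at least $n$, and let $n'$ be its index. For $1\le j\le n'$, let $i_j$ be the last $i\le i^*$ for which $e_i$ has index $j$. Then $i_1<\dots<i_{n'}=i^*$, and the steps $e_i$ with $i_j\le i\le i^*$ have index at least $j$.

The maximum of $\Lambda(D_{e_i})$ over $i\ge i_j$ is attained at a record with $i_j\le i\le i^*$. By the choice of $i^*$, the index of this record lies in $[j,n']$. So if $(\lambda_j)_{j\le n'}$ is admissible for the straight walk, then
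\[
\lambda_j>\Lambda(D_{e_i})\qquad\text{for all }i\ge i_j .
\]
Assign the value $(1+\eps)\lambda_j$ to the steps with $i_j\le i<i_{j+1}$, where $i_{n'+1}=|\gamma|+1$. Assign $\max\{\bar\lambda,(1+\eps)\lambda_1\}$ to the steps before $i_1$. This sequence is admissible for $\gamma$. The step $e_{i_j}$ contributes at least $\mu_j(\lambda_j)/((1+\eps)\lambda_j)$. By \eqref{sym} and Lemma \ref{lem:mu}, every other step contributes at least $-|\ln(\eps\kappa)|/\kappa$. Hence
\[
\frac{\tau_\ell(n')}{1+\eps}\le T(\gamma)+\frac{|\ln(\eps\kappa)|}{\kappa}|\gamma|\le(1+\eps)T(\gamma)
\]
for large $\ell$, by \eqref{length}.
\end{proof}

\subsection{Almost periodic and random coefficients}

We no longer assume symmetry. Let $\Lambda_\infty=\sup_D\Lambda(D)\in[\kappa,h(0)]$. By \eqref{super} and Lemma \ref{lem:basic}(c),
\begin{equation}\label{return}
Q_t^D(y,y)\le e^{\Lambda(D)t},\qquad Q_t(y,y)\le e^{\Lambda_\infty t}.
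\end{equation}

\begin{lemma}\label{lem:straight}
Let $\eps\in(0,1)$, and let $\ell$ be large in terms of $\eps$. If $\lambda_1\ge\dots\ge\lambda_n>\Lambda_\infty$, then
\[
\sum_{j=1}^n\frac{\mu_j(\lambda_j)}{\lambda_j}\le(1+\eps)^2\,T_\ell(n\ell).
\]
\end{lemma}

\begin{proof}
Let $\delta\in(0,1]$, $\eta=\eps\kappa/2$ and $|y-z|=\ell$. For large $\ell$, Lemmas \ref{lem:basic}(a) and \ref{lem:harnack}(b) give $P_s(y,z)\le e^{A\delta\ell+\eta(s+\delta\ell)}Q_{s+\delta\ell}(y,z)$ for all $s\ge0$. By \eqref{super} and \eqref{return},
\[
P_s(y,z)P_t(z,y)\le e^{C\delta\ell}e^{(\Lambda_\infty+\eta)(s+t)}.
\]
Inserting this in \eqref{laplace}, we find for large $\ell$ that
\begin{equation}\label{loop}
\mu_{(j-1,j)}(\lambda)+\mu_{(j,j-1)}(\lambda)\ge-C\delta\ell\qquad\text{for }\lambda\ge(1+\eps)\Lambda_\infty .
\end{equation}
Cut a walk $\gamma$ from $0$ to $n$ at its first visits to $1,\dots,n-1$. Assign the value $(1+\eps)\lambda_j$ to all steps of the $j$-th piece. This piece consists of one step $(j-1,j)$ and of pairs of opposite steps. So \eqref{loop} and \eqref{length} give
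\[
T(\gamma)\ge\frac1{1+\eps}\sum_{j=1}^n\frac{\mu_j(\lambda_j)}{\lambda_j}-C\delta\,T(\gamma).
\]
Choose $\delta$ with $C\delta\le\eps$.
\end{proof}

We call the medium \emph{almost periodic} if the integer translates of $(K,a)$ are relatively compact for the norm $\sup_x(\|K(x,\cdot)\|_{TV}+|a(x)|)$. We call a random medium \emph{stationary} if its law is invariant under integer translations. In that case the standing hypotheses are assumed to hold almost surely.

\begin{thm}\label{thm:ap}
In an almost periodic medium, and almost surely in a stationary one, the mean $\bar\mu_\ell(\lambda)=\lim_n\frac1n\sum_{j=1}^n\mu_j(\lambda)$ exists for all large $\ell$ and all $\lambda>\Lambda_\infty$. Moreover,
\[
\frac1{\omega_*}=\frac1{\omega^*}=\lim_{\ell\to\infty}\ \sup_{\lambda>\Lambda_\infty}\frac{\bar\mu_\ell(\lambda)}{\lambda\ell}.
\]
\end{thm}

This is a nonlocal form of the G\"artner--Freidlin formula. Existence of the speed in such media was proved under other hypotheses in \cite{LZ,LZap,Zh,Zl2}. In \cite[Section 5.2]{LZ}, a kernel that is not of convolution type must have bounded range, and the oscillation of $a$ must be small. Neither restriction is needed here.

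\begin{proof}
\emph{Step 1.} We show that the means exist and that, for each $\eps\in(0,1)$ and all large $\ell$,
\begin{equation}\label{recur}
(1+\eps)\max_{(1-\eps)n\le j\le n}\Lambda(D_j)>\Lambda_\infty\qquad\text{for all large }n .
\end{equation}
Let $\lambda>\Lambda_\infty$. By Lemma \ref{lem:wait} and \eqref{return}, the integral \eqref{laplace} converges uniformly in the step. Together with Lemma \ref{lem:mu}, this shows that the sequence $(\mu_j(\lambda))_j$ is bounded.

Suppose that the medium is almost periodic. The operator $S_t^D$ depends continuously on $(K,a)$, locally uniformly in $t$. So $e^{-\mu_j(\lambda)}$ is an almost periodic sequence. Hence so is $\mu_j(\lambda)$, and its mean exists. Next, let $\lambda'=\Lambda_\infty/(1+\eps)$. Lemmas \ref{lem:wait} and \ref{lem:basic}(c) give $\theta,y,D$ with $Q_\theta^D(y,y)>e^{\lambda'\theta}$. This inequality persists when $y$ and $D$ are shifted by $k$, for all $k$ in a relatively dense subset of $\Z$. By \eqref{return}, $\Lambda(D+k)>\lambda'$ for these $k$. For large $\ell$, every $D_j$ contains one of these intervals. This proves \eqref{recur}.

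Suppose that the medium is stationary. Birkhoff's theorem, applied on the invariant events where $\sup_j|\mu_j(\lambda)|$ is below a given constant, gives the means for rational $\lambda>\Lambda_\infty$. Concavity extends this to all $\lambda>\Lambda_\infty$. For large $\ell$ we have $(1+\eps)\Lambda(D_0)>\Lambda_\infty$. By Birkhoff's theorem again, almost surely on this event, the $j\ge1$ with $(1+\eps)\Lambda(D_j)>\Lambda_\infty$ have a positive density. This proves \eqref{recur}, for which it is enough to consider rational $\eps$.

\emph{Step 2.} Let $\Gamma_\ell=\sup_{\lambda>\Lambda_\infty}\bar\mu_\ell(\lambda)/\lambda$, which is positive by Lemma \ref{lem:mu}. Lemma \ref{lem:straight} gives
\[
\liminf_{n\to\infty}T_\ell(n\ell)/n\ge(1+\eps)^{-2}\Gamma_\ell .
\]
Conversely, let $n$ be large and let $(\lambda_j)$ be admissible for $\tau_\ell(n)$. By Lemma \ref{lem:mu}, the terms with $j>(1-\eps)n$ or $\lambda_j\ge(\beta_\eps+1)/\eps$ add up to at most $C\eps\ell n$. For the other terms, \eqref{recur} gives $(1+\eps)\lambda_j>\Lambda_\infty$. Let $\lambda_j'$ be the least number of the form $(1+\eps)^k\Lambda_\infty$, $k\ge1$, that is at least $\lambda_j$. Then $\lambda_j'\le(1+\eps)^2\lambda_j$, and so
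\[
\frac{\mu_j(\lambda_j)}{\lambda_j}\le\frac{\mu_j(\lambda_j')}{\lambda_j'}+C\eps\ell .
\]
The $\lambda_j'$ lie in a finite set independent of $n$, and each value is taken on an interval of indices. Hence $\tau_\ell(n)\le n\Gamma_\ell+C\eps\ell n+o(n)$. The theorem now follows from \eqref{speeds}.
\end{proof}

\subsection{Geometrically growing patches}

We end with a nonlocal version of the two-valued medium of \cite{GGN}. Let
\[
K(x,dy)=\tfrac12\mathbf 1_{\{|x-y|\le1\}}dy,\qquad f(x,s)=c(x)s(1-s),
\]
where $c$ is uniformly continuous, $0<c_0\le c\le c_1$, and
\[
c=c_0\ \text{ on }[4^k+1,\,2\cdot4^k],\qquad c=c_1\ \text{ on }[2\cdot4^k+1,\,4^{k+1}]\qquad(k\ge1).
\]
Then (K1), (K4) and (K5) hold, and so does (H) by Proposition \ref{prop:H}.

Put $J(p)=p^{-1}\sinh p-1$. For $i=0,1$ and $\lambda>0$, let $p_i(\lambda)\ge0$ solve $J(p)=(\lambda-c_i)_+$, and let $q_i(\lambda)=p_i(\lambda)/\lambda$. For $\lambda>c_i$, the derivative $q_i'(\lambda)$ has the sign of $c_i-(pJ'(p)-J(p))$ at $p=p_i(\lambda)$. The function $pJ'(p)-J(p)$ increases from $0$ to $\infty$. So $q_0$ is nondecreasing up to some $\lambda^\circ>c_0$ and decreasing afterwards. We assume that $c_0<c_1<\lambda^\circ$. Since $p_1\le p_0$, the function $q_1$ is also nondecreasing on $(0,\lambda^\circ]$. Define
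\[
\Phi(s)=\max_{\lambda\ge\lambda^\circ}\big[(1-s)q_0(\lambda)+sq_1(\lambda)\big],\qquad 0\le s\le1 .
\]
This function is strictly decreasing, because $q_1<q_0$ on $[\lambda^\circ,\infty)$.

\begin{thm}\label{thm:patch}
In this medium,
\[
\underline\omega=\frac1{\Phi(0)}\ <\ \omega_*=\frac2{\Phi(0)+\Phi(2/3)}\ <\ \omega^*=\frac1{\Phi(2/3)}\ <\ \overline\omega=\frac1{\Phi(1)},
\]
where $\underline\omega$ and $\overline\omega$ are the bounds of \cite{LZ}.
\end{thm}

\begin{proof}
\emph{Step 1: The bounds of \cite{LZ}.}
These are $\min_{p>0}\underline H(-p)/p$ and $\min_{p>0}\overline H(-p)/p$. Here $\underline H(p)$ is the supremum of the $\lambda$ for which $e^{-px}\cL(e^{p\cdot}\phi)\ge\lambda\phi$ near $+\infty$, for some bounded uniformly continuous $\phi$ with $\inf\phi>0$. Likewise $\overline H(p)$ is the infimum of the $\lambda$ for which the reverse inequality can be satisfied. On an interval $I$ where $c=c_i$,
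\[
\int_Ie^{-px}\cL(e^{p\cdot}\phi)\,dx=(J(p)+c_i)\int_I\phi+O(1),
\]
uniformly in $I$. Such intervals can be arbitrarily long and far to the right. Together with the test function $\phi=1$, this gives $\underline H=J+c_0$ and $\overline H=J+c_1$. So $\underline\omega=1/\Phi(0)$ and $\overline\omega=1/\Phi(1)$.

\emph{Step 2: Homogeneous blocks.}
Suppose that $c=c_i$ on $D_j$. Let $\lambda>c_i$, $p=p_i(\lambda)$ and $y=(j-1)\ell$. On $D_j$, the operator $\phi\mapsto e^{px}(\cL-\lambda)(e^{-p\cdot}\phi)$ is the generator of the compound Poisson process $X$ with jump density $\frac12e^{-p\xi}$ on $[-1,1]$. So the function in Definition \ref{def:T} is
\[
\phi(x)=\mathbb E_x\int_0^{\sigma}e^{p(X_t-x)}\chi_y(X_t)\,dt ,
\]
where $\sigma$ is the exit time from $D_j$. The process drifts to the left and cannot jump over $U_y$. Thus, for $x\in U_{j\ell}$ and large $\ell$, the expected time it spends in $U_y$ before $\sigma$ lies between two positive constants. Hence $\mu_j(\lambda)/\ell\to p_i(\lambda)$ as $\ell\to\infty$.

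Now use the monotonicity of $\mu_j$ and the continuity of $p_i$ for bounded $\lambda$, and Lemma \ref{lem:mu} for large $\lambda$. For large $\ell$ and all $\lambda>\Lambda(D_j)$, we obtain
\begin{equation}\label{pure}
\frac{\mu_j(\lambda)}{\lambda}\le\big(q_i(\lambda)+\eps\big)\ell\le\big(q_i(\max\{\lambda,\lambda^\circ\})+\eps\big)\ell .
\end{equation}
Only $O(\ln x)$ of the blocks $D_j$ with $1\le j\le x/\ell$ are not homogeneous.

\emph{Step 3: Upper estimate of $T_\ell$.}
Let $i(y)=0$ on $[4^k,2\cdot4^k)$ and $i(y)=1$ on $[2\cdot4^k,4^{k+1})$. By \eqref{pure}, the straight walk gives
\[
T_\ell(x)\le\sup_{\lambda(\cdot)}\int_4^xq_{i(y)}(\lambda(y))\,dy+\eps x+o(x),
\]
where $\lambda(\cdot)\ge\lambda^\circ$ is nonincreasing. Let $4^k<x\le4^{k+1}$ and $s=(x-2\cdot4^k)_+/(x-4^k)$. If $y'<y''$, then $q_0(\lambda(y'))\le q_0(\lambda(y''))$, and so
\[
(1-s)q_0(\lambda(y'))+sq_1(\lambda(y''))\le\Phi(s).
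\]
Average over $y'$ in the first patch of $[4^k,x]$ and $y''$ in the second. This bounds the integral over $[4^k,x]$ by $(x-4^k)\Phi(s)$, a bound which is obvious if $s=0$. For each earlier interval $[4^j,4^{j+1}]$ the same argument applies with $s=2/3$. Therefore
\[
T_\ell(x)\le W(x)+\eps x+o(x),\qquad W(x)=4^k\Phi(2/3)+(x-4^k)\Phi(s).
\]
The function $W$ is affine on $[4^k,2\cdot4^k]$. On $[2\cdot4^k,4^{k+1}]$ it is a supremum of affine functions, hence convex. Checking the endpoints, we find that $W(x)\le\frac x2(\Phi(0)+\Phi(2/3))$ for all $x$, and that $W(4^k)=4^k\Phi(2/3)$.

\emph{Step 4: Lower estimate of $T_\ell$.}
We have $\Lambda_\infty\le c_1<\lambda^\circ$, so Lemma \ref{lem:straight} applies to all sequences with values in $[\lambda^\circ,\infty)$. Let $\hat\lambda\ge\lambda^\circ$ attain the maximum in $\Phi(2/3)$. The proportion of $[0,x]$ on which $i(y)=1$ is at most $2/3+o(1)$, and it tends to $2/3$ along $x=4^k$. By Step 2, the constant sequence $\hat\lambda$ gives
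\[
T_\ell(x)\ge\big(\Phi(2/3)-C\eps\big)x-o(x).
\]
The sequence equal to $\hat\lambda$ on $[0,4^k]$ and to $\lambda^\circ$ on $(4^k,2\cdot4^k]$ gives
\[
T_\ell(2\cdot4^k)\ge\big(\Phi(2/3)+\Phi(0)-C\eps\big)4^k-o(4^k).
\]
These estimates match those of Step 3, and \eqref{speeds} gives the values of $\omega_*$ and $\omega^*$.
\end{proof}

\end{document}
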